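\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hoMod}{\mathbb{L}\mathrm{Mod}_!}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Sys}{\mathscr{S}}
\newcommand{\Disc}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}\mathit{r}}

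\title{Modular envelopes and diffeomorphisms of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giansiracusa showed that the modular operad of 3-dimensional handlebodies is the derived modular envelope of its genus zero part, the framed little 2-discs operad. We prove the corresponding statement for all compact 3-manifolds, glued along discs and spheres, with no hypothesis of orientability or irreducibility and with no exceptional component. The irreducible manifolds with incompressible boundary form the smallest generating class. If only discs are used, the statement holds for a class of 3-manifolds closed under cutting and gluing precisely when that class omits $S^2\times I$. For handlebodies of any dimension greater than three it is false.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about assembling classifying spaces of diffeomorphism groups of 3-manifolds from simpler ones by gluing along discs and spheres. We show that for all compact 3-manifolds this gluing is free in a homotopical sense, and we determine the classes of 3-manifolds for which discs alone suffice.

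Such gluings are organised by the cyclic and modular operads of Getzler and Kapranov \cite{GK}. In a cyclic operad one composes along trees, and in a modular operad along arbitrary connected graphs. The \emph{derived modular envelope} $\hoMod\Op$ of a cyclic operad $\Op$ adjoins the missing compositions freely, by means of a homotopy colimit over graphs \cite{Co,Gi}.

Giansiracusa \cite[Theorem A]{Gi} considered oriented handlebodies with marked discs on the boundary. Those of genus zero give a cyclic model for the framed little 2-discs operad. He proved that its derived modular envelope is the modular operad of all handlebodies, away from the component of the unmarked solid torus. M\"uller and Woike \cite{MW} identified the remaining component of the envelope with $B\Diff(S^1\times D^2)$.

We replace handlebodies by arbitrary compact connected 3-manifolds. Let $\M$ be the two-coloured modular operad formed by their spaces $B\Diff$, where some discs and spheres in the boundary are marked and composition is gluing along the marks. Say that a manifold has \emph{genus zero} if every properly embedded disc and every embedded sphere separates it. These manifolds form a cyclic suboperad $\M_0$. Theorems \ref{A}, \ref{B} and \ref{C} hold both for oriented manifolds and for unoriented, possibly non-orientable, ones. An equivalence is a weak homotopy equivalence.

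\begin{thmA}\label{A}
The gluing map $\hoMod\M_0\to\M$ is an equivalence of modular operads.
\end{thmA}

The spaces of $\M$ need not be aspherical, so we cannot argue with mapping class groupoids and isotopy classes as in \cite{Gi}. We identify the homotopy fibre over a manifold with a topological poset of actual systems of discs and spheres in it. Trivial and parallel surfaces are allowed, and for this reason no manifold is exceptional. With the discrete topology the poset is contracted by surgery, and an open covering argument then restores the topology.

The handlebody theorem uses discs only. Let $\M^\partial$ be the one-coloured modular operad of compact connected 3-manifolds with non-empty boundary, glued along discs, and let $\M_0^\partial$ be its genus zero part. The literal extension of the handlebody theorem to $\M^\partial$ turns out to be false, and we find the exact class of operads for which it is true.

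\begin{thmA}\label{B}
\begin{enumerate}
\item The map $\hoMod\M^\partial_0\to\M^\partial$ is bijective on $\pi_0$ and surjective on fundamental groups. It is an equivalence over the component of every manifold that contains no non-separating sphere. It is not an equivalence over the component of $S^1\times S^2$ with two open balls removed.
\item Let $\N\subset\M^\partial$ be the suboperad given by a class of manifolds closed under cutting and gluing along discs, and let $\N_0$ be its genus zero part. The following are equivalent:
\begin{enumerate}
\item $\hoMod\N_0\to\N$ is an equivalence;
\item $S^2\times I$ does not belong to the class;
\item every sphere in every member of the class is null-homologous mod $2$.
\end{enumerate}
\end{enumerate}
\end{thmA}

For oriented handlebodies, part (2) gives the theorem of \cite{Gi} together with the addendum of \cite{MW}. It applies equally to all handlebodies, orientable or not, and to all irreducible 3-manifolds with boundary.

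One can generate $\M$ from much less than $\M_0$. Any class $\C$ of manifolds has an envelope $\Env(\C)$, formed from the moduli spaces of its members and those compositions that stay inside $\C$ (section \ref{env-section}). For the genus zero class this is the derived modular envelope.

\begin{thmA}\label{C}
\begin{enumerate}
\item If $\C$ is closed under cutting along discs and spheres, then $\Env(\C)\to\M$ is an equivalence onto a union of components. It is an equivalence onto all of $\M$ if and only if $\C$ contains every irreducible manifold with incompressible (possibly empty) boundary.
\item The operad $\M^\partial$ is the envelope, with respect to gluing along discs, of its members with incompressible boundary.
\end{enumerate}
\end{thmA}

In the smallest generating class of (1), the only compositions that stay in the class are connected sum with $S^3$ and boundary connected sum with $B^3$. Thus these account for all relations in $\M$, including the higher ones.

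Finally, three is the largest dimension in which the handlebody theorem holds. Let $\mathcal H^m$ be the modular operad of the oriented manifolds $\natural^g(S^1\times D^{m-1})$, glued along $(m-1)$-discs, and let $\mathcal H^m_0$ be the part with $g=0$.

\begin{thmA}\label{D}
For every $m\geq4$, the homotopy fibre of $\hoMod\mathcal H_0^m\to\mathcal H^m$ over $S^1\times D^{m-1}$ is disconnected.
\end{thmA}

\subsection{Relation to earlier work}
Besides \cite{Gi,MW}, the closest results are those of Boyd, Bregman and Steinebrunner \cite{BBS1,BBS2}. For an oriented 3-manifold other than $S^1\times S^2$, they prove that a topological poset of sphere systems with irreducible pieces is contractible, and they express $B\Diff$ as a homotopy colimit over graphs. An operadic form is sketched in \cite[Proposition 4.16]{St}. For closed oriented manifolds, Theorems \ref{A} and \ref{C} should be regarded as variants of their results. Their decomposition does not involve discs, and is trivial for handlebodies and all other irreducible manifolds.

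The comparison through dual graphs comes from \cite{Gi}. Surgery was used to contract complexes of isotopy classes of discs and spheres by McCullough \cite{Mc}, Hatcher \cite{Ha} and Hatcher--Wahl \cite{HW}. The passage from a discrete complex to a topological one is a technique of Galatius and Randal-Williams \cite{GRW}, and related arguments for 3-manifolds appear in \cite{Na,BBS1}. Theorem \ref{D} is deduced from results of Budney--Gabai, Krannich--Kupers, Cerf and Hatcher--Wagoner.

\section{Graphs and envelopes}

\subsection{Graphs}
There are two colours, $D^2$ and $S^2$. A \textbf{coloured set} is a finite set $P$ with a colour $F_p$ for each $p\in P$. A \textbf{graph} with legs $P$ consists of a finite non-empty set of vertices, a coloured set $H_v$ of half-edges for each vertex $v$, and a colour-preserving involution of $\coprod_v H_v$ whose fixed set is identified with $P$. The free orbits are the \textbf{edges}. All graphs are connected, and vertices may have any valence. The \textbf{rank} is the first Betti number.

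Let $\G_+(P)$ be the category of graphs with legs $P$ in which a morphism $\gamma\to\gamma'$ is a set $E$ of edges of $\gamma$ together with an isomorphism $\gamma/E\cong\gamma'$ preserving legs and colours. The graph with no edges is final. Let $\G(P)$ be the subcategory of those morphisms for which $E$ contains no cycle.

\subsection{Envelopes}\label{env-section}
A modular operad $\Op$ has a space $\Op(P)$ for each coloured set, and its compositions make
\[
\gamma\longmapsto\Op(\gamma)=\prod_v\Op(H_v)
\]
a functor on $\G_+(P)$. For a cyclic operad this functor is defined only on $\G(P)$, and
\[
\hoMod\Op(P)=\hocolim_{\gamma\in\G(P)}\Op(\gamma).
\]

\begin{definition}
Let $\Op$ be a modular operad, and let $\C(P)\subset\Op(P)$ be unions of path components, preserved by relabelling. A \textbf{$\C$-graph} is a graph $\gamma$ with a path component $x$ of $\prod_v\C(H_v)$; we write $\Op(\gamma)_x$ for that component as a space. A morphism of $\C$-graphs is a morphism of $\G_+(P)$ carrying one chosen component into the other. The \textbf{envelope} of $\C$ is
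\[
\Env(\C)(P)=\hocolim_{(\gamma,x)}\Op(\gamma)_x.
\]
\end{definition}

Grafting graphs at their legs makes $\Env(\C)$ a modular operad, and contracting all edges gives the gluing map $\Env(\C)\to\Op$.

\begin{remark}\label{cyclic-remark}
Suppose that contracting a set $E$ of edges in a $\C$-graph gives a $\C$-graph exactly when $E$ contains no cycle. Then $\C$ is a cyclic operad and $\Env(\C)\simeq\hoMod\C$, because the two bar constructions agree term by term.
\end{remark}

\begin{remark}
In \cite{Gi} there are no internal vertices of valence less than two. This does not change the envelope when the rank is positive or $|P|\geq2$. In those cases, contracting every edge that cuts off a tree without legs is left adjoint to the inclusion of the smaller category of graphs, so that inclusion is homotopy cofinal.
\end{remark}

\section{The modular operad of 3-manifolds}

All manifolds are smooth. In the oriented version, all diffeomorphisms and collars preserve orientation.

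\subsection{Marked manifolds}
A \textbf{$P$-marked manifold} is a compact connected 3-manifold $M$ with corners, together with disjoint collars $e_p\colon F_p\times[0,1]\to M$ of faces $e_p(F_p\times0)\subset\partial M$, for $p\in P$. We require that $e_p(\partial F_p\times[0,1])\subset\partial M$ and that the corners are exactly the circles $e_p(\partial F_p\times0)$. The part of $\partial M$ outside the collars is the \textbf{free boundary}.

Let $\mathscr M(P)$ be the groupoid of $P$-marked manifolds and diffeomorphisms commuting with the collars. It has a discrete set of objects and the $C^\infty$ topology on morphisms. Put
\[
\M(P)=B\mathscr M(P)\simeq\coprod_{[M]}B\Diff(M).
\]
Here and below, $B$ of a topological category means the realisation of the bisimplicial set of singular simplices of its nerve.

Fix a reflection $\rho$ of each colour $F$. Two marks $p,q$ of colour $F$ are glued by identifying $e_p(z,0)$ with $e_q(\rho z,0)$. This defines the modular operad $\M$. As usual, gluing is associative up to canonical isomorphism; a strict model for the resulting diagrams is given in the proof of Proposition \ref{fibre}.

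The \textbf{closure} $\widehat M$ is the unmarked manifold obtained by capping each marked sphere with a ball and each marked disc with a half-ball. Gluing two manifolds along spheres gives the connected sum of their closures, and gluing along discs gives the boundary connected sum. Any disc or sphere in $\widehat M$ can be isotoped off the caps and collars.

A \textbf{class} $\C$ is a collection of diffeomorphism types of compact connected 3-manifolds. We say that $M$ belongs to $\C$ if $\widehat M$ does, and this defines $\C(P)\subset\M(P)$. The operad $\M^\partial$ is obtained by allowing only the colour $D^2$ and only manifolds with non-empty boundary.

\subsection{Systems of discs and spheres}
A \textbf{cut} in $M$ is an embedding $c\colon F\times[-1,1]\to M$, with $F=D^2$ or $S^2$, that misses the collars and satisfies $c^{-1}(\partial M)=\partial F\times[-1,1]$. It is taken modulo the involution $(z,t)\mapsto(\rho z,-t)$. Its \textbf{core} is $c(F\times0)$. Words such as disjoint, transverse and separating will always refer to cores.

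A \textbf{system} is a finite, possibly empty, set of pairwise disjoint cuts. Systems with a given number of cuts have the $C^\infty$ topology, and the disjoint union of these spaces is a topological poset under inclusion. A system is \textbf{thick} if the entire images of its cuts are disjoint. Any system becomes thick after \textbf{shrinking}, that is, replacing each $c(z,t)$ by $c(z,st)$ for small $s>0$.

Cutting along a thick system $\alpha$ produces marked manifolds, the \textbf{pieces} of $\alpha$, whose new collars are the halves of the cuts. The \textbf{dual graph} $\Gamma(\alpha)$ has the pieces as vertices and the cuts as edges. For a general system we define these by first shrinking it.

\begin{definition}
A system is \textbf{$\C$-complete} if all its pieces belong to $\C$. Let $\Sys_\C(M)$ be the topological poset of $\C$-complete systems, and let $\Disc_\C(M)$ be the subposet of those consisting of discs. The class $\C$ is \textbf{closed under cutting} if every system in a member of $\C$ is $\C$-complete.
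\end{definition}

\subsection{The fibre of the gluing map}

\begin{proposition}\label{fibre}
For any class $\C$, the homotopy fibre of $\Env(\C)(P)\to\M(P)$ over $M$ is equivalent to $B\Sys_\C(M)$. For the envelope formed in $\M^\partial$, the homotopy fibre is equivalent to $B\Disc_\C(M)$.
\end{proposition}

\begin{proof}
For a graph $\gamma$, let $\mathscr M(\gamma)$ be the groupoid of $P$-marked manifolds equipped with a thick system $\alpha$ and an isomorphism $\Gamma(\alpha)\cong\gamma$. Cutting and gluing are inverse equivalences between $\mathscr M(\gamma)$ and $\prod_v\mathscr M(H_v)$, and contracting an edge corresponds to forgetting a cut. So $\gamma\mapsto B\mathscr M(\gamma)$ is a strictly functorial model for $\gamma\mapsto\M(\gamma)$.

Fix $M$ and put $G=\Diff(M)$. For a $\C$-graph $(\gamma,x)$, let $X(\gamma,x)$ be the $G$-space of thick systems $\alpha$ in $M$ with an isomorphism $\Gamma(\alpha)\cong\gamma$ under which the pieces represent $x$. Over the component of $M$ we may replace $\mathscr M(\gamma)_x$ by the full subgroupoid of objects whose underlying manifold is $M$ itself. This is the action groupoid of $G$ on $X(\gamma,x)$, with its objects made discrete.

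By the isotopy extension theorem \cite{Ce1}, every orbit $G\xi\subset X(\gamma,x)$ is open and $G\to G\xi$ is a principal bundle for the stabiliser $G_\xi$. Restoring the topology on objects therefore gives an equivalence from the classifying space of our groupoid to the homotopy orbit space $X(\gamma,x)_{hG}$, since both are equivalent to the disjoint union of the $BG_\xi$ over the orbits. This equivalence is natural in $(\gamma,x)$. Homotopy orbits commute with homotopy colimits, so the part of the envelope over $BG$ is $(\hocolim X)_{hG}$, and the homotopy fibre is $\hocolim X$.

The dual graph is constant over a singular simplex of systems. Hence, for each $k$, the category of elements of the functor $\mathrm{Sing}_kX$ is equivalent to the opposite of the poset of singular $k$-simplices of thick $\C$-complete systems. Realising in $k$ identifies $\hocolim X$ with the classifying space of the poset of thick $\C$-complete systems. Shrinking preserves thickness and makes any compact family of systems thick. So the inclusion of this poset in $\Sys_\C(M)$ is an equivalence in each degree of the nerve.

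The same argument applies when only discs are allowed.
\end{proof}

\section{The space of complete systems}

\subsection{Statement and surgery}\label{surgery-section}
In this section $\C$ is closed under cutting, and complete means $\C$-complete. Thus any system containing a complete system is complete.

\begin{theorem}\label{contractible}
For every marked manifold $M$, the space $B\Sys_\C(M)$ is empty or contractible.
\end{theorem}

Let $v$ be a cut. A \textbf{surgery disc} for $v$ is an embedded disc $\Delta$, missing the collars and meeting $v$ transversely, of one of two kinds. Either $\Delta$ lies in the interior of $M$ and $\Delta\cap v=\partial\Delta$, or $\partial\Delta$ is the union of the arc $\Delta\cap v$, properly embedded in $v$, and an arc in the free boundary.

Let $Y$ be the union of a thin product neighbourhood of $\Delta$ and a thin collar of $v$ on the side of $\Delta$, with corners rounded. The curve $\Delta\cap v$ separates $v$, so the frontier of $Y$ consists of $v$ and two further surfaces $v',v''$. There are three cases.
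\begin{enumerate}
\item If $v$ is a sphere, then $v',v''$ are spheres and $\widehat Y=S^3$.
\item If $v$ is a disc and $\Delta\cap v$ is an arc, then $v',v''$ are discs and $\widehat Y=B^3$.
\item If $v$ is a disc and $\Delta\cap v$ is a circle, then $v'$ is a disc, $v''$ is a sphere, and $\widehat Y=B^3$.
\end{enumerate}
Here $Y$ is regarded as marked by $v,v',v''$. We make $v'$ and $v''$ into cuts by choosing any parametrisations and thin bicollars.

\begin{lemma}\label{surgery}
Let $\alpha$ be a complete system containing $v$, and suppose that its other cuts are disjoint from $Y$. Then $\alpha\cup\{v',v''\}$ and $(\alpha\smallsetminus\{v\})\cup\{v',v''\}$ are complete.
\end{lemma}

\begin{proof}
The first system contains $\alpha$, so it is complete. One of its pieces is $Y$. The piece $N$ on the other side of $v$ is different from $Y$, because $Y$ meets $v$ from one side only. Forgetting $v$ replaces these two pieces by $N\cup_vY$. The closure of this manifold is $\widehat N\mathbin{\#}S^3$ if $v$ is a sphere, and $\widehat N\mathbin{\natural}B^3$ if $v$ is a disc. In both cases it is $\widehat N$, which belongs to $\C$.
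\end{proof}

\subsection{The discrete poset}
Assume that $\Sys=\Sys_\C(M)$ is non-empty, and write $\Sys^\delta$ for the same poset with the discrete topology.

\begin{proposition}\label{discrete}
The space $B\Sys^\delta$ is contractible.
\end{proposition}

\begin{proof}
For a finite set $T$ of cuts, not necessarily disjoint, let $K(T)$ be the poset of complete systems contained in $T$. Every compact subset of $B\Sys^\delta$ lies in some $BK(T)$. It is therefore enough to show that each inclusion $K(T)\to\Sys^\delta$ is null-homotopic.

Choose a complete system $\sigma$. After a small isotopy it is transverse to every $v\in T$, also along the boundary. Then $v$ meets $\sigma$ in a finite number $n(v)$ of circles and arcs, which we call the curves of $v$. Keeping $\sigma$ fixed, we prove the claim for all finite $T$ transverse to $\sigma$ by induction on $\sum_{v\in T}3^{n(v)}$. If there are no curves, then $\alpha\subset\alpha\cup\sigma\supset\sigma$ gives a null-homotopy.

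Otherwise, choose a base point on each core $\Sigma$ of $\sigma$, away from all the curves, and on $\partial\Sigma$ if $\Sigma$ is a disc. A curve in $\Sigma$ divides it into two parts. Call the closed part missing the base point its \emph{inside}; this is always a disc. Among all curves of all members of $T$, choose a curve $\ell$ whose inside $\Delta\subset\Sigma$ is minimal under inclusion. Say that $\ell$ is a curve of $v$.

Let $w\in T$ be equal to $v$ or disjoint from $v$. A curve of $w$ other than $\ell$ is disjoint from $\ell$. If it met $\Delta$, it would lie in $\Delta$. Its inside would then be strictly smaller than $\Delta$, since $\Sigma\smallsetminus\Delta$ is connected and contains the base point. So no such curve meets $\Delta$. It follows that $\Delta$ is a surgery disc for $v$, and that we can take $Y$ thin enough to miss every member of $T$ disjoint from $v$.

The two parallel copies of $\Delta$ in $v'\cup v''$ miss $\sigma$. So we can take $v',v''$ transverse to $\sigma$, with curves that are parallel copies of the curves of $v$ other than $\ell$. Then $n(v')+n(v'')=n(v)-1$, and the inductive hypothesis applies to $T'=(T\smallsetminus\{v\})\cup\{v',v''\}$. For $\alpha\in K(T)$ put
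\[
r(\alpha)=\begin{cases}\alpha& \text{if } v\notin\alpha,\\ (\alpha\smallsetminus\{v\})\cup\{v',v''\}&\text{if } v\in\alpha.\end{cases}
\]
By Lemma \ref{surgery}, both $r(\alpha)$ and $\alpha\cup r(\alpha)$ are complete systems, and both are order-preserving in $\alpha$. The relations $\alpha\subset\alpha\cup r(\alpha)\supset r(\alpha)$ give a homotopy from the inclusion of $K(T)$ to $r$. The map $r$ factors through $K(T')$, so it is null-homotopic.
\end{proof}

\subsection{Restoring the topology}
We use the higher Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lu}. Let $i\mapsto U_i$ be a functor from a small category to the poset of open subsets of a space $X$. If, for each $x\in X$, the full subcategory of those $i$ with $x\in U_i$ has contractible classifying space, then $\hocolim_iU_i\to X$ is an equivalence.

\begin{proof}[Proof of Theorem \ref{contractible}]
Let $\mathscr Z\subset\Sys\times\Sys^\delta$ be the topological poset of pairs $(\alpha,\beta)$ in which each cut of $\alpha$ is disjoint from each cut of $\beta$. Its nerve is the diagonal of the bisimplicial space
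\[
Z_{p,q}=\{(\alpha_0\subset\dots\subset\alpha_p,\ \beta_0\subset\dots\subset\beta_q)\in N_p\Sys\times N_q\Sys^\delta:(\alpha_p,\beta_q)\in\mathscr Z\}.
\]
Fix $p$. For $\beta\in\Sys^\delta$, let $U_\beta\subset N_p\Sys$ be the open set of chains with $\alpha_p$ disjoint from $\beta$. This is a contravariant functor of $\beta$, and the realisation of $Z_{p,\bullet}$ is $\hocolim_\beta U_\beta$.

For a given chain, consider the poset of complete systems $\beta$ disjoint from $\alpha_p$. Given finitely many of them, a sufficiently close parallel copy $\alpha'$ of $\alpha_p$ is complete and is disjoint from all of them and from $\alpha_p$. The relations $\beta\subset\beta\cup\alpha'\supset\alpha'$ show that this poset is non-empty and contractible. So $\hocolim_\beta U_\beta\to N_p\Sys$ is an equivalence for every $p$. Hence the first projection $B\mathscr Z\to B\Sys$ is an equivalence.

The map $(\alpha,\beta)\mapsto\alpha\cup\beta$ is continuous on $\mathscr Z$. The relations $\alpha\subset\alpha\cup\beta\supset\beta$ show that the first projection is homotopic to the composite $B\mathscr Z\to B\Sys^\delta\to B\Sys$. By Proposition \ref{discrete} it is null-homotopic, so $B\Sys$ is contractible.
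\end{proof}

\begin{corollary}\label{forget}
Suppose that $M$ has a complete system, and that every complete system in $M$ remains complete when its spheres are forgotten. Then $B\Disc_\C(M)$ is contractible.
\end{corollary}

\begin{proof}
Forgetting spheres is a continuous order-preserving retraction of $\Sys_\C(M)$ onto $\Disc_\C(M)$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{C}}

\subsection{The genus zero class}
Write $\Sys_0(M)$ and $\Disc_0(M)$ for the posets associated with the genus zero class. In this subsection and in section \ref{disc-section}, complete refers to that class. It is closed under cutting, since a non-separating cut in a piece is non-separating in the whole manifold.

\begin{lemma}\label{genus}
Every system in $M$ is contained in a complete system. The dual graphs of all complete systems have the same rank $g(M)$, and $M$ has genus zero if and only if $g(M)=0$.
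\end{lemma}

\begin{proof}
If a system is not complete, we can add a cut that does not separate its piece, and this raises the rank of the dual graph. The rank is at most $b_1(M)$, so the process ends with a complete system.

Adding a cut to a complete system does not change the rank, since the cut separates its piece. By Proposition \ref{discrete}, the rank is thus the same for all complete systems. If $M$ has genus zero, the empty system is complete and $g(M)=0$. Otherwise a non-separating cut lies in a complete system, whose dual graph has positive rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{genus}, gluing genus zero manifolds along a graph gives a genus zero manifold exactly when the graph is a tree. By Remark \ref{cyclic-remark}, $\M_0$ is a cyclic operad and $\hoMod\M_0\simeq\Env(\M_0)$. By Proposition \ref{fibre}, the homotopy fibre over $M$ is $B\Sys_0(M)$. This is non-empty by Lemma \ref{genus}, and so contractible by Theorem \ref{contractible}.
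\end{proof}

\subsection{Generating classes}

\begin{proof}[Proof of Theorem \ref{C}]
(1) The first assertion follows from Proposition \ref{fibre} and Theorem \ref{contractible}.

Every compact 3-manifold can be cut along spheres into pieces with irreducible closures, by Kneser's theorem. It can then be cut along finitely many compressing discs into pieces whose closures also have incompressible boundary (see \cite{He}). So if $\C$ contains all irreducible manifolds with incompressible boundary, no fibre is empty.

Conversely, let $N$ be irreducible with incompressible boundary. Every sphere in $N$ bounds a ball and every disc is parallel to the boundary. By induction on the number of cuts, every system in $N$ has a piece with closure $N$. So the fibre over $N$ is empty unless $N$ belongs to $\C$.

(2) Let $\mathcal J$ be the class of manifolds with incompressible, possibly empty, boundary. This means that the boundary of every properly embedded disc bounds a disc in the boundary of the manifold.

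Cutting along a sphere and capping does not change the boundary surface. A curve in that surface that bounds a disc in the manifold also bounds one missing the sphere, by surgery along innermost circles. Conversely, a disc in the closure of a piece can be moved off the capping balls. Hence a manifold belongs to $\mathcal J$ if and only if the pieces obtained by cutting along a sphere do.

Next let $D$ be a disc in $N\in\mathcal J$, so that $\partial D$ bounds a disc $D'\subset\partial N$. Cutting along $D$ changes the boundary by replacing $D'$ with a copy of $D$ and adding a sphere. A compressing disc for a piece, moved off the copies of $D$, would therefore be a compressing disc for $N$. So the pieces belong to $\mathcal J$.

Thus $\mathcal J$ is closed under cutting, and forgetting spheres preserves $\mathcal J$-completeness. Complete systems exist by (1). Corollary \ref{forget} and Proposition \ref{fibre} finish the proof.
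\end{proof}

\section{Proof of Theorem \ref{B}}\label{disc-section}

In this section all marks are discs and all manifolds have non-empty boundary. As in the proof of Theorem \ref{A}, the homotopy fibre of $\hoMod\M_0^\partial\to\M^\partial$ over $M$ is $B\Disc_0(M)$. The next three propositions prove part (1).

\subsection{Manifolds without non-separating spheres}

\begin{proposition}\label{nospheres}
If every sphere in $M$ separates, then $B\Disc_0(M)$ is contractible.
\end{proposition}

\begin{proof}
In the dual graph of a complete system, no edge given by a sphere lies on a cycle. Forgetting the spheres therefore glues genus zero pieces along trees, and the resulting pieces have genus zero by Lemma \ref{genus}. Apply Corollary \ref{forget}.
\end{proof}

\subsection{Connectedness}\label{connected-section}
Let $S$ be a sphere in $M$, and let $a$ be an embedded arc from $S$ to the free boundary that meets $S$ only at its endpoint. One component of the frontier of a thin regular neighbourhood of $S\cup a$ is a disc $S_a$, which is non-separating if $S$ is. If $a$ and $b$ are disjoint such arcs leaving $S$ on opposite sides, then a regular neighbourhood of $S\cup a\cup b$ is a copy of $S^2\times I$ whose frontier is $S_a\sqcup S_b$.

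In particular, a piece with non-empty free boundary that is not of genus zero contains a non-separating disc. As in Lemma \ref{genus}, every disc system is therefore contained in a complete disc system.

\begin{proposition}\label{connected}
The space $B\Disc_0(M)$ is non-empty and path connected.
\end{proposition}

\begin{proof}
We have just seen that it is non-empty. We use induction on $g(M)$. If $g(M)=0$, the empty system is initial, so suppose that $g(M)>0$.

Let $D$ be a non-separating disc. Up to shrinking, the complete disc systems containing $D$ are the complete disc systems in the manifold $M'$ obtained by cutting along $D$. Since $g(M')=g(M)-1$, they all lie in a single path component $[D]$ of $B\Disc_0(M)$. If $D$ and $D'$ are disjoint and non-separating, then $[D]=[D']$, because some complete disc system contains both. Comparison with a parallel copy shows that $[D]$ depends only on the core, and it is unchanged by isotopy.

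For a non-separating sphere $S$, put $[S]=[S_a]$. This does not depend on $a$. Disjoint arcs on opposite sides give disjoint discs, any two arcs can be made disjoint by an isotopy, and there are arcs on both sides because $M\smallsetminus S$ is connected.

Now let $v,w$ be any two disjoint non-separating cuts. Every component of $M\smallsetminus(v\cup w)$ is adjacent to both of them. Choose a component meeting the free boundary. In it, choose disjoint arcs from the free boundary to whichever of $v,w$ are spheres. The resulting two discs are disjoint, so $[v]=[w]$.

We can therefore assign to each $\alpha\in\Sys_0(M)$ the component $[v]$, where $v$ is any non-separating cut in $\alpha$. This assignment is constant along inclusions, so it is constant by Proposition \ref{discrete}. To a complete disc system it assigns the path component of that system.
\end{proof}

\subsection{A fibre that is not simply connected}
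Fix $z\in S^2$ and a small $\epsilon>0$. Let $W$ be obtained from $(\mathbb R/\Z)\times S^2$ by removing the open balls of radius $2\epsilon$ about $(0,z)$ and $(0,-z)$. Call the respective boundary spheres $A$ and $A'$.

\begin{proposition}\label{square}
The circle is a retract of $B\Disc_0(W)$ up to homotopy.
\end{proposition}

\begin{proof}
Since $g(W)=1$, a system is complete if and only if it contains a non-separating cut. We give each non-separating disc one of four labels $a_+,a_-,a'_+,a'_-$.

Let $\widetilde W\subset\mathbb R\times S^2$ be the universal cover, and let $A_0,A_0'$ be the lifts of $A,A'$ centred at $(0,\pm z)$. A non-separating disc $D$ has a unique lift $\widetilde D$ with boundary on $A_0\cup A_0'$. This lift separates $\widetilde W$. Neither side is compact, for otherwise the class of $D$ in $H_2(W,\partial W;\Z/2)$ would vanish. So $\widetilde D$ has a left side and a right side, containing the ends $-\infty$ and $+\infty$ respectively.

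If $\partial D\subset A$, label $D$ by $a_+$ when $A_0'$ is on the right of $\widetilde D$, and by $a_-$ otherwise. If $\partial D\subset A'$, label $D$ by $a'_+$ when $A_0$ is on the left of $\widetilde D$, and by $a'_-$ otherwise. Labels are invariant under isotopy.

Suppose that $D$ and $D'$ are disjoint non-separating discs with boundaries on $A$ and $A'$ respectively. Then $A'_0$ and $\widetilde D'$ lie on the same side of $\widetilde D$. Likewise $A_0$ and $\widetilde D$ lie on the same side of $\widetilde D'$. Since $\widetilde D'$ is on the right of $\widetilde D$ exactly when $\widetilde D$ is on the left of $\widetilde D'$, the labels of $D$ and $D'$ have the same sign.

It follows that the set of labels occurring in a complete disc system is a vertex or an edge of the 4-cycle with successive vertices
\[
a_+,\quad a_-,\quad a'_-,\quad a'_+.
\]
We obtain a locally constant order-preserving map $\Disc_0(W)\to Q$, where $Q$ is the face poset of this cycle and $BQ\cong S^1$.

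To construct a section, choose a smooth function $\chi\colon S^2\to[0,1]$ that equals $1$ within distance $3\epsilon$ of $z$ and equals $0$ within distance $3\epsilon$ of $-z$. Let $D(x,y)$ be the intersection of $W$ with the graph of the function $\epsilon\bigl(x\chi+y(1-\chi)\bigr)$ on $S^2$. Then
\[
D(-1,-3),\quad D(1,3),\quad D(-3,-1),\quad D(3,1)
\]
are non-separating discs, with labels $a_+,a_-,a'_-,a'_+$ in that order. The four functions are alternately negative and positive, so cyclically consecutive discs are disjoint. These discs and their consecutive pairs define a section $Q\to\Disc_0(W)$.
\end{proof}

\subsection{Classes closed under cutting and gluing}

\begin{proof}[Proof of Theorem \ref{B}(2)]
The class is closed under cutting along discs, so the homotopy fibre of $\hoMod\N_0\to\N$ over $M$ is again $B\Disc_0(M)$.

(a)$\Rightarrow$(b). The discs $D(-1,-3)$ and $D(3,1)$ cut $W$ into two pieces with closure $S^2\times I$. If $S^2\times I$ belongs to the class, then so does $W$, and (a) fails by Proposition \ref{square}.

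(b)$\Rightarrow$(c). Suppose that a member $M$ contains a sphere $S$ that is not null-homologous mod $2$. Every component of $M\smallsetminus S$ then meets $\partial M$, so there are disjoint arcs $a,b$ from the two sides of $S$ to $\partial M$. By section \ref{connected-section}, cutting along $S_a$ and $S_b$ produces a piece with closure $S^2\times I$.

(c)$\Rightarrow$(a). Null-homologous spheres separate, so Proposition \ref{nospheres} applies.
\end{proof}

\begin{remark}
There is a largest class satisfying these conditions, consisting of all manifolds with non-empty boundary in which every sphere is null-homologous mod $2$. It is closed under cutting because the region bounded by a sphere misses every properly embedded disc that the sphere misses. It is closed under gluing because surgery makes any sphere homologous to a union of spheres missing the gluing discs.

For an individual manifold with a non-separating sphere, we do not determine the homotopy type of $B\Disc_0(M)$ beyond Propositions \ref{connected} and \ref{square}.
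\end{remark}

\section{Proof of Theorem \ref{D}}

\subsection{Reduction to a knotted disc}
Put $V=S^1\times D^{m-1}$ and $D=\{1\}\times D^{m-1}$. The proof of Proposition \ref{fibre} uses neither the dimension nor closure under cutting. So the fibre in Theorem \ref{D} is the classifying space of the poset of systems of $(m-1)$-discs that cut $V$ into balls.

The dual graph of such a system has rank one, and its non-separating discs are the edges of the cycle. Two distinct consecutive ones cobound a boundary connected sum of balls. By the disc theorem this region is $I\times D^{m-1}$, with the two discs as its ends, so they are isotopic. Hence the isotopy class of the non-separating discs is constant on each path component of the fibre. For any diffeomorphism $f$ of $V$, the disc $f(D)$ cuts $V$ into a ball. It remains to prove the following.

\begin{proposition}\label{knotted}
For every $m\geq4$ there is $f\in\Diff(V)$ such that $f(D)$ is not isotopic to $D$ through properly embedded discs.
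\end{proposition}

\subsection{Dimensions four and five}
For $m=4$ this is a theorem of Budney and Gabai \cite{BG}.

They also construct a diffeomorphism of $S^1\times S^3$, homotopic to the identity, that carries $\{1\}\times S^3$ to a sphere not isotopic to it. For a closed orientable 4-manifold with free fundamental group, a diffeomorphism homotopic to the identity is pseudoisotopic to the identity \cite{KK}. So their diffeomorphism extends to some $f\in\Diff(S^1\times D^4)$. Even the boundary of $f(D)$ is then not isotopic to that of $D$. This settles $m=5$.

\subsection{Dimensions at least six}
We use two results on concordances (pseudoisotopies).
\begin{itemize}
\item By Cerf \cite{Ce2}, $\pi_0\Diff^+(D^m)=0$ for $m\geq6$. Also, a concordance of a simply connected manifold is \emph{stably trivial}: it becomes isotopic to the identity after sufficiently many stabilisations by products with an interval.
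\item By Hatcher and Wagoner \cite{HWag}, $S^1\times S^{m-2}$ has a concordance that is not stably trivial when $m\geq6$. Indeed, their second obstruction is a stable invariant, and in dimensions at least five it takes every value in $\mathrm{Wh}_1^+(\Z;\Z/2)\neq0$; see also the introduction of \cite{Si}.
\end{itemize}

Let $T=S^1\times\frac12D^{m-1}$. Concordances of $S^1\times S^{m-2}$ can be identified with diffeomorphisms of $V$ fixing $T$. Let $f$ be one that is not stably trivial.

First, $\pi_0\Diff(V\ \mathrm{rel}\ T)\to\pi_0\Diff(V)$ is injective. By general position and immersion theory, the derivative along the core circle,
\[
\Emb(T,\operatorname{int}V)\longrightarrow\mathrm{Map}(S^1,S^1\times O(m)),
\]
is $(m-3)$-connected. So the fundamental group of the embedding space at the inclusion is $\Z\oplus\Z/2$. It is generated by rotations of the two factors of $V$, and these lift to loops in $\Diff(V)$. Injectivity follows from the exact sequence of the restriction fibration.

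Suppose that $f(D)$ is isotopic to $D$. By isotopy extension and uniqueness of collars, $f$ is isotopic to a diffeomorphism $f'$ that agrees with $\id\times h$ near $D$, for some $h\in\Diff^+(D^{m-1})$. By the disc theorem we may assume that $h$ fixes $\frac12D^{m-1}$, so that $h$ is a concordance of $S^{m-2}$. Then $f''=(\id\times h)^{-1}f'$ is the identity near $D$, and can be viewed as a diffeomorphism of $I\times D^{m-1}$ fixing both ends.

The group fixing one end is connected. This follows from Cerf's theorem, since restricting $\Diff^+(D^m)$ to a boundary disc gives a fibration over a space equivalent to $SO(m)$, split up to homotopy by the rotations. The space of positions of the other end is equivalent to $SO(m-1)$. Hence $f''$ is isotopic either to the identity or to the twist $(t,x)\mapsto(t,\lambda(t)x)$, where $\lambda$ generates $\pi_1SO(m-1)$. The twist changes the framing of the core circle. But $f''$ is isotopic to $(\id\times h)^{-1}f$, which fixes $T$. So $f''$ is isotopic to the identity.

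Thus $f$ is isotopic to $\id\times h$, and by the injectivity above they are isotopic as concordances. The concordance $h$ is stably trivial, and stabilisation commutes with taking the product with $S^1$. So $f$ is stably trivial, a contradiction. This proves Proposition \ref{knotted} and Theorem \ref{D}. \qed

\end{document}
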